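\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\rhol}{\rho_{<}}
\newcommand{\person}[1]{\textsc{#1}}
\DeclareMathOperator*{\mytheta}{\Theta}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{myclaim}[theorem]{Claim}{\bfseries}{\itshape}
\spnewtheorem{scholium}[theorem]{Scholium}{\bfseries}{\itshape}

\begin{document}
\title{Real Hypercomputation and Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\person{Ziegler}'s \emph{First Main Theorem of Real Hypercomputation}
says that a computable real function has to be continuous even if its
arguments and values are encoded merely as double limits of rationals.
It also derives semi-continuity and monotonicity from related encodings.
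The original proof is an adversary construction of length $\omega^2$;
a later one goes through jumps of representations and a theorem of
\person{Brattka} and \person{Hertling}.
We give a direct proof in which the machine is run once, on an input
defined by an explicit formula from the machine's own earlier output.
Each of the three assertions takes a few lines and needs nothing beyond
the definitions. The method covers arbitrary oracles and all finite
levels of the hierarchy of encodings.
\end{abstract}

\section{Motivation}
Why can a Turing Machine not evaluate a step function?
If reals are given by rational approximations with error bounds,
the reason is familiar: after reading finitely much about the argument,
the machine has to commit itself to an approximate value
\cite[\textsc{Theorem~4.3.1}]{Weihrauch}.
This reason disappears once argument and value are encoded as
\[ x\;=\;\lim_i\lim_j q_{i,j} \qquad\text{and}\qquad
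   f(x)\;=\;\lim_k\lim_\ell p_{k,\ell} \enspace , \]
because no finite part of $p$ commits the machine to anything.
Yet $f$ must still be continuous. For single limits this is due to
\person{Brattka} and \person{Hertling} \cite[\textsc{Section~6}]{BH}.
For double limits it is the hardest part of \person{Ziegler}'s First Main
Theorem \cite[\textsc{Theorem~11}]{Z1}, proved there by nested infinite
constructions of total length $\omega^2$.

The shortest earlier proof we know is again by \person{Ziegler}
\cite[\textsc{Section~2}]{Z2} and applies to any number of limits.
It has three steps. First, conversion algorithms show each weak encoding
to be equivalent to an iterated \emph{jump} of a classical one.
Second, the jumps are removed one at a time by appeal to the theorem of
\person{Brattka} and \person{Hertling} for Cantor space.
(For a general theory of such jump inversion see \person{Brattka}
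\cite{Galois}.) Third, the known results for the classical encodings
are applied. The argument against the machine thus takes place
inside the quoted theorems, which leads to the following

\begin{question}
Given a machine that is supposed to evaluate a discontinuous function,
can one simply write down an input on which it fails?
\end{question}

\subsection{Summary}
One can. Suppose that $x_n\to x_\infty$ while $f(x_n)<c<f(x_\infty)$
for all $n\in\IN$. We let the input watch the output in such a way that
\begin{quote}
it encodes some $x_n$ if the output encodes a number above $c$, \\
and it encodes $x_\infty$ if the output encodes a number below $c$.
\end{quote}
Our input never waits for the machine, and it is a valid name whatever
the machine prints. Hence there are no auxiliary runs and no limit
stages: the machine's correctness is used once, at the very end.

Section~\ref{secReals} fixes the definitions.
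Section~\ref{secContinuity} contains the complete proof of the First
Main Theorem. Section~\ref{secHigher}, which is not needed for that,
recovers by the same method the extension to all levels from \cite{Z2}.

Extending an input in response to the output is the idea behind the
proofs in \cite{BH,Z1}, and our Claims~\ref{clOne} and~\ref{clTwo}
are streamlined forms of the first two constructions in
\cite[\textsc{Section~3.3}]{Z1}. The self-reference is of the kind
known from \person{Kleene}'s Recursion Theorem and from \person{Wadge}'s
games \cite{Wadge}; \person{Brattka} \cite{Discontinuity} uses both to
study discontinuity in general. What we contribute are the explicit
inputs, above all Equation~(\ref{eqThree}), which takes the place of the
construction of length $\omega^2$.

\section{Reals and Machines} \label{secReals}
\subsection{Weak Representations}
The following encodings were introduced in \cite{Z1}, based on the
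arithmetical hierarchy of reals due to \person{Zheng} and
\person{Weihrauch} \cite{ZW}.

\begin{definition} \label{defNames}
Let $d\geq1$. A \emph{$\rho^{(d)}$--name} for $x\in\IR$ is a rational
array $q$ with
\[ x\;=\;\lim_{n_1}\,\lim_{n_2}\,\ldots\,\lim_{n_d}\;q_{n_1,\ldots,n_d}
   \enspace , \]
where all the limits exist. A \emph{$\rhol^{(d)}$--name} for $x$ is a
rational array $q$ with
\[ x\;=\;\sup_{n_0}\,\inf_{n_1}\,\sup_{n_2}\,\ldots\,\mytheta_{n_d}\;
   q_{n_0,\ldots,n_d} \enspace , \]
where $\Theta=\inf$ for odd $d$ and $\Theta=\sup$ for even $d$.
We write $\rho'$, $\rho''$, $\rhol'$ for
$\rho^{(1)}$, $\rho^{(2)}$, $\rhol^{(1)}$.
\end{definition}

An array is written on a tape as a list of nonempty, self-delimiting
code words, ordered by the iterated Cantor pairing
$\langle\cdots\rangle$. Any other computable tupling gives an equivalent
encoding; this one conveniently satisfies
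$\langle n_1,\ldots,n_m\rangle\geq n_m$. For the inputs constructed
below we fix one code word per rational.

A \emph{machine} is a deterministic Type-2 Machine
\cite[\textsc{Section~2.1}]{Weihrauch}, so its output tape is one-way.
\emph{It may have access to an arbitrary oracle.}
A function $f$ is \emph{$(\alpha\to\beta)$--computable} if some machine
transforms every $\alpha$--name of any argument $x$ into a
$\beta$--name of $f(x)$. Names need not be computable.

To make our inputs rational we use the rounding
$\lceil x\rceil_t:=2^{-t}\lceil 2^tx\rceil$, which is nonincreasing in
$t$ and within $2^{-t}$ of $x$.

\subsection{Feeding the Output Back}
An entry of the input whose last index is $t$ may refer to the first
$t$ steps of the computation on this very input:

\begin{observation} \label{obsFeedback}
Let $\calM$ be a machine, and let $R$ assign a rational to every
index $(n_1,\ldots,n_{m-1},t)\in\IN^m$ and finite word $w$.
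Then there is an array $q$ with
\[ q_{n_1,\ldots,n_{m-1},t}\;=\;R(n_1,\ldots,n_{m-1},t;\,w_t) \]
for all indices, where $w_t$ is the word printed by $\calM$ in its
first $t$ steps on input $q$.
\end{observation}
\begin{proof}
In $t$ steps, $\calM$ reads at most the first $t$ symbols.
So $w_t$ is determined by the entries at positions $0,\ldots,t-1$ of the
list, whereas the entry to be defined has position
$\langle n_1,\ldots,n_{m-1},t\rangle\geq t$.
The equation is therefore a definition by recursion on the position.
\qed\end{proof}

We say that an output entry is \emph{printed by time $t$} if $w_t$
begins with the complete code words of this entry and all earlier ones.
At each time only finitely many entries are printed, and they remain so.

\section{Continuity by Diagonalization} \label{secContinuity}
Here is the result in its original form \cite[\textsc{Theorem~11}]{Z1}.

\begin{theorem}[First Main Theorem of Real Hypercomputation]
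\label{thMain}
The following hold for every $f:\IR\to\IR$ and relative to every oracle.
\begin{enumerate}
\item[a)] $(\rho'\to\rhol')$--computability of $f$ implies that
  $f$ is lower semi-continuous.
\item[b)] $(\rhol'\to\rhol')$--computability of $f$ implies that
  $f$ is nondecreasing.
\item[c)] $(\rho''\to\rho'')$--computability of $f$ implies that
  $f$ is continuous.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thMain}}
If $f$ is not lower semi-continuous, there are reals $c$ and
$x_0,x_1,\ldots,x_\infty$ with
\begin{equation} \label{eqJump}
x_n\to x_\infty \qquad\text{and}\qquad
f(x_n)\;<\;c\;<\;f(x_\infty)\quad\text{for all }n\in\IN \enspace .
\end{equation}
If $f$ is not nondecreasing, there are reals $c,u,v$ with
\begin{equation} \label{eqDrop}
u<v \qquad\text{and}\qquad f(v)\;<\;c\;<\;f(u) \enspace .
\end{equation}
If $f$ is discontinuous, then $f$ or $-f$ is not lower semi-continuous;
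and negating the entries turns a $\rho''$--name of $f(x)$ into one of
$-f(x)$. The theorem thus follows from the next three claims.
In each proof we assume that a machine $\calM$ does compute $f$,
denote its output by $(p_{k,\ell})$, call $(p_{k,\ell})_\ell$
\emph{row}~$k$, and obtain the input $q$ from
Observation~\ref{obsFeedback}.

\begin{myclaim} \label{clOne}
No $f$ satisfying (\ref{eqJump}) is $(\rho'\to\rhol')$--computable.
\end{myclaim}
\begin{proof}
Let $q_t:=\lceil x_{n(t)}\rceil_t$, where
\[ n(t)\;:=\;\min\big\{k \,:\,
   \text{no entry $p_{k,\ell}\leq c$ is printed by time $t$}\big\}
   \enspace . \]
Being nondecreasing, $n(t)$ has a limit $N\in\IN\cup\{\infty\}$.
So $q$ is a $\rho'$--name for $x_N$, and $\calM$ prints a complete
array with $\sup_k\inf_\ell p_{k,\ell}=f(x_N)$.
If $N<\infty$, row $N$ has no entry $\leq c$, whence $f(x_N)\geq c$.
If $N=\infty$, every row has an entry $\leq c$, whence
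$f(x_\infty)\leq c$. Both contradict~(\ref{eqJump}).
\qed\end{proof}

\begin{myclaim} \label{clTwo}
No $f$ satisfying (\ref{eqDrop}) is $(\rhol'\to\rhol')$--computable.
\end{myclaim}
\begin{proof}
Let
\[ q_{k,t}\;:=\;\begin{cases}
   \lceil u\rceil_t & \text{if some entry $p_{k,\ell}\leq c$
                            is printed by time $t$,}\\
   \lceil v\rceil_t & \text{otherwise.}\end{cases} \]
Then $\inf_t q_{k,t}$ is $u$ if row $k$ ever receives an entry $\leq c$,
and $v$ otherwise. If every row receives one, $q$ is a
$\rhol'$--name for $u$, and $f(u)=\sup_k\inf_\ell p_{k,\ell}\leq c$.
If some row does not, $q$ is a $\rhol'$--name for $v$, and
$f(v)=\sup_k\inf_\ell p_{k,\ell}\geq c$.
Both contradict~(\ref{eqDrop}).
\qed\end{proof}

\begin{myclaim} \label{clThree}
No $f$ satisfying (\ref{eqJump}) is $(\rho''\to\rho'')$--computable.
\end{myclaim}
\begin{proof}
With $\max\emptyset=\sup\emptyset=0$, let
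$q_{i,t}:=\lceil x_{n(i,t)}\rceil_t$, where
\begin{equation} \label{eqThree}
n(i,t):=\max\big\{k\leq i :
  \text{no $p_{k,\ell}>c$ with $\ell\geq i$ is printed by time $t$}\big\}
  \enspace .
\end{equation}
For fixed $i$ and growing $t$, the finite set in (\ref{eqThree})
can only shrink. It eventually equals
\[ K_i\;:=\;\big\{k\leq i \,:\,
   \text{no $p_{k,\ell}>c$ with $\ell\geq i$ is ever printed}\big\}
   \enspace . \]
These sets satisfy $K_0\subseteq K_1\subseteq\ldots$, and their union is
\[ K\;:=\;\big\{k \,:\,
   \text{row $k$ receives only finitely many entries $>c$}\big\}
   \enspace . \]
Hence $\lim_i\lim_t q_{i,t}=\lim_i x_{\max K_i}=x_N$ for
$N:=\sup K\in\IN\cup\{\infty\}$.

So $q$ is a $\rho''$--name for $x_N$, and $\calM$ prints a complete array
whose row limits $y_k:=\lim_\ell p_{k,\ell}$ exist and converge to
$f(x_N)$. Now $y_k\leq c$ for $k\in K$, and $y_k\geq c$ for $k\notin K$.
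If $K$ is finite, then $N<\infty$ and $f(x_N)\geq c$.
If $K$ is infinite, then $N=\infty$ and $f(x_\infty)\leq c$.
Both contradict~(\ref{eqJump}).
\qed\end{proof}

This completes the proof of Theorem~\ref{thMain}.
Each claim has used the correctness of $\calM$ on a single name,
of one of the points in (\ref{eqJump}) or (\ref{eqDrop}).
Moreover, for $x_n=2^{-n}$ and $c=\tfrac12$, the name given by
(\ref{eqThree}) can be generated by simulating $\calM$.
We have therefore also shown

\begin{scholium}
\begin{enumerate}
\item[a)] Theorem~\ref{thMain} holds for $f:X\to\IR$ with an arbitrary
  domain $X\subseteq\IR$.
\item[b)] Let $f(x):=1$ for $x\leq0$ and $f(x):=0$ for $x>0$.
  From the program and the oracle of any machine one can compute a
  $\rho''$--name for some $x$ which that machine fails to transform into
  a $\rho''$--name for $f(x)$.
\end{enumerate}
\end{scholium}

\section{Higher Levels of the Hierarchy} \label{secHigher}
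The extension of Theorem~\ref{thMain} to all levels is due to
\person{Ziegler} \cite[\textsc{Section~2.5}]{Z2}. It too needs only a
single run of the machine. Two standard devices enter, both carried out
below: turning quantifiers into iterated limits by bounding them, as in
limiting recursion (cf.~\cite{CMT}), and turning iterated limits into
alternating suprema and infima (cf.~\cite{ZW}).

\begin{theorem} \label{thHigher}
The following hold for every $d\geq1$, every $f:\IR\to\IR$, and
relative to every oracle.
\begin{enumerate}
\item[a)] $(\rho^{(d)}\to\rhol^{(d)})$--computability of $f$ implies
  that $f$ is lower semi-continuous.
\item[b)] $(\rhol^{(d)}\to\rhol^{(d)})$--computability of $f$ implies
  that $f$ is nondecreasing.
\item[c)] $(\rho^{(d)}\to\rho^{(d)})$--computability of $f$ implies
  that $f$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
For a) and b), suppose that $\calM$ computes $f$ although
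(\ref{eqJump}) or (\ref{eqDrop}) holds, respectively.
Denote the output entries by $p_{k,\bar\ell,\ell}$ with
$\bar\ell=(\ell_1,\ldots,\ell_{d-1})$, and let $[\,\cdot\,]$ be the truth
value in $\{0,1\}$, where $\sup\emptyset=0$ and $\inf\emptyset=1$.
With $\Theta$ as in Definition~\ref{defNames}, any run of $\calM$
defines bits
\begin{align*}
b_{k,\bar\ell,t}\;&:=\;\Theta\,\big\{\,[p_{k,\bar\ell,\ell}>c] \,:\,
  \ell\in\IN,\ \text{$p_{k,\bar\ell,\ell}$ is printed by time $t$}\big\}
  \enspace ,\\
b_k\;&:=\;\inf_{\ell_1}\,\sup_{\ell_2}\,\ldots\,\mytheta_t\;
  b_{k,\bar\ell,t} \enspace .
\end{align*}
As a function of $t$, $b_{k,\bar\ell,t}$ is nondecreasing if
$\Theta=\sup$ and nonincreasing if $\Theta=\inf$; so its limit is
$\Theta_t\,b_{k,\bar\ell,t}$. If the output is a $\rhol^{(d)}$--name for
$y$, this limit equals $\Theta_\ell\,[p_{k,\bar\ell,\ell}>c]$, and
\begin{equation} \label{eqVerdict}
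y\geq c\ \text{ if some }b_k=1 \enspace ,\qquad
y\leq c\ \text{ if all }b_k=0 \enspace .
\end{equation}
Indeed, the property ``the number is $\geq c$ if the bit is $1$, and
$\leq c$ if the bit is $0$'' holds for every entry with its truth value
and is preserved by suprema and by infima.
\begin{enumerate}
\item[a)]
For $a\in\{0,1\}^{\IN}$ let $g(a):=x_{\min\{k:a_k=1\}}$, where
$\min\emptyset=\infty$. Since $x_n\to x_\infty$, the map $g$ is continuous
in the product topology. Define $a(t_1,\ldots,t_d)\in\{0,1\}^{\IN}$ by
bounding the $d-1$ outer operators in $b_k$:
\[ a_k(t_1,\ldots,t_d)\;:=\;
   \min_{\ell_1\leq t_1}\,\max_{\ell_2\leq t_2}\,\ldots\;
   b_{k,\bar\ell,t_d} \enspace . \]
This depends only on what is printed by time $t_d$, so
Observation~\ref{obsFeedback} provides an input with
$q_{t_1,\ldots,t_d}=\lceil g(a(t_1,\ldots,t_d))\rceil_{t_d}$.
Limits commute with finite minima and maxima. Letting
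$t_d,t_{d-1},\ldots,t_1$ tend to infinity in this order therefore
removes the bounds one by one, and
$\lim_{t_1}\ldots\lim_{t_d}a_k(t_1,\ldots,t_d)=b_k$ for every $k$,
with all limits existing. By continuity of $g$, the input is a
$\rho^{(d)}$--name for $g(b_0,b_1,\ldots)$.
This point is some $x_n$ with $n<\infty$ if some $b_k=1$, and $x_\infty$
otherwise. So (\ref{eqVerdict}) contradicts~(\ref{eqJump}).
\item[b)]
By Observation~\ref{obsFeedback}, let $q_{k,\bar\ell,t}$ be
$u+(v-u)\,b_{k,\bar\ell,t}$ rounded to a multiple of $2^{-t}$:
downwards if $\Theta=\sup$, upwards if $\Theta=\inf$.
This is monotone in $t$ in the same direction as $b_{k,\bar\ell,t}$, so
$\Theta_t\,q_{k,\bar\ell,t}=u+(v-u)\,\Theta_t\,b_{k,\bar\ell,t}$.
Hence $q$ is a $\rhol^{(d)}$--name for $u+(v-u)\sup_k b_k$.
This point is $v$ if some $b_k=1$, and $u$ otherwise.
So (\ref{eqVerdict}) contradicts~(\ref{eqDrop}).
\item[c)]
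Every convergent sequence satisfies
\[ \lim_n z_n\;=\;\sup_r\,\inf_s\,z_{r+s}\;=\;\inf_r\,\sup_s\,z_{r+s}
   \enspace . \]
In a $\rho^{(d)}$--name, rewrite the $j$-th limit in the first way for
odd $j$ and in the second way for even $j$, with indices $r_j,s_j$.
The adjacent operators over $s_j$ and $r_{j+1}$ are then of the same kind
and merge by pairing. There remain $d+1$ alternating operators, the
first being $\sup$. Thus a computable re-indexing turns
$\rho^{(d)}$--names into $\rhol^{(d)}$--names, and a) applies to both
$f$ and $-f$.
\qed
\end{enumerate}
\end{proof}

\section{Conclusion}
Weak encodings allow a machine to revise its answer again and again.
When the argument is encoded equally weakly, however, the input can
follow all these revisions and settle on a point at which the answer is
wrong. Making this explicit proves the First Main Theorem without
transfinite constructions, jumps of representations, or any earlier
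continuity theorem.

Of the machine we have used only that its output at time $t$ is
irrevocable and determined by the first $t$ entries of the input.
An oracle does not affect this. Nondeterminism does, in agreement with
the fact that nondeterministic Type-2 Machines can evaluate discontinuous
functions \cite[\textsc{Section~5}]{Z1}.

\end{document}
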